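\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\Fg}{F}
\DeclareMathOperator{\Hom}{Hom}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\RN}{\mathcal{RN}}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{pro}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\title{A Short Construction of Free Right Nilpotent Skew Braces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{Primary 16T25; Secondary 08B20, 20E06}
\keywords{Yang--Baxter Equation, skew brace, right nilpotency, free object}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Jespers, Letourmy, Properzi, Trombetti and Van Antwerpen describing the free right nilpotent skew braces of class $n$. These skew braces are obtained from the zero skew brace by repeating one explicit extension $n$ times. We recover the full description, including the common free basis of the additive and multiplicative groups and the $\lambda$-action on it.

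We then deduce residual finiteness and the other known structural properties. The same extension helps to show that absolutely free skew braces have free additive and multiplicative groups and are residually finite.
\end{abstract}

\maketitle

\section{Introduction}

Every variety of algebras has free objects, but to learn anything about them one needs a model in which to compute. For groups, reduced words provide such a model. For skew braces, which Guarnieri and Vendramin \cite{GV} introduced to study set-theoretic solutions of the Yang--Baxter Equation, the problem is harder, because two group operations have to be controlled at once. Free skew braces can be built as quotients of groups of formal expressions \cite{Orza}, but this does not tell us when two expressions are equal.

Jespers, Letourmy, Properzi, Trombetti and Van Antwerpen solved the problem for the category $\RN_n$ of right nilpotent skew braces of class at most $n$; see \cite[Theorem~C and Section~4]{JLPTV}. From a set $X$ they build an alphabet $A_n$ and an action of the free group on $A_n$ on a second copy of itself. They prove that the associated $1$-cocycle is bijective and that the resulting skew brace is free in $\RN_n$. Most of the work goes into bijectivity. An inverse is defined by a recursion on free monoids, and several nested inductions show that the recursion terminates, respects free cancellation and inverts the cocycle. The class and the universal property then require further case-by-case computations. We know of no other proof.

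Our aim is to prove the same theorem without inverting a cocycle. Let $B_0=\{0\}$. Given $B_{n-1}$, let $(B_n,+)$ be the free group on the set $B_{n-1}\times X$, identify $x\in X$ with $(0,x)$, and put
\[
u\circ v=u+p(u)\cdot v .
\]
Here $p\colon (B_n,+)\to(B_{n-1},+)$ is the homomorphism $(b,x)\mapsto\lambda_b(x)$, and $(B_{n-1},\circ)$ acts on the basis by left multiplication in the first coordinate.

\bigskip

\noindent{\bf Theorem A}\;(see Theorem \ref{main})\\
{\it Let $X$ be a non-empty set and $n\geq1$. Then $B_n$ is the free object on $X$ in $\RN_n$, and its class is exactly $n$. Both of its groups are free on $A_n$, and its $\lambda$-action is the one prescribed in \textnormal{\cite{JLPTV}}.}

\bigskip

With this definition, the skew brace axioms and the universal property take a few lines each. A triangular change of basis shows that $A_n$ is an additive basis. To see that it is also a multiplicative basis, we use the fact that a left ideal has the same left cosets in both groups. In our situation the two groups even have the same coset graph, so a free product decomposition of one is a free product decomposition of the other (Lemma \ref{transfer}). This observation replaces the analysis of the cocycle. Beyond the basic properties of skew braces, the proof uses only the normal form in a free product of groups.

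The consequences drawn in \cite{JLPTV} for these skew braces are also quick to obtain.

\begin{itemize}
\item[(1)] The last non-zero term of the right series is a free group with an explicit basis, and the $\lambda$-images of $X$ form a second basis of $B_n$ (Corollary \ref{bases}). Elements have computable normal forms (Remark \ref{word}).
\item[(2)] $B_n$ is residually finite, and Hopfian if $X$ is finite (Theorem \ref{resfin}).
\item[(3)] $B_n$ is not co-Hopfian (Proposition \ref{cohopf}).
\item[(4)] For $n=2$ and $|X|=1$, the corresponding regular subgroup can be read off from the definition (Subsection \ref{onegen}).
\end{itemize}

The extension step makes sense without any nilpotency assumption. This lets us answer two questions raised in the introduction of \cite{JLPTV}.

\bigskip

\noindent{\bf Theorem B}\;(see Theorems \ref{absfree} and \ref{absresfin})\\
{\it A free skew brace has free additive and multiplicative groups, and it is residually finite.}

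\bigskip

Several ingredients come from earlier work. The alphabet $A_n$, its filtration by levels and the formulas for the action are those of \cite{JLPTV}. The additive basis of $\lambda$-images of $X$ is derived there at the end \cite[Section~5]{JLPTV}; we reverse the order and make it the definition. Lifting a multiplication along an equivariant map of additive groups is a construction of Ben David, stated for braces by Bachiller \cite[Theorem~2.1]{Bach}. The free one-generated brace of class $2$ was described by Rump \cite{Rump} (see also \cite{BEKP}), and related skew braces on free groups appear in \cite{BNY}. The coset graph is the standard one of Bass--Serre theory \cite{Serre}. Finally, Al-Kaabi, Ebrahimi-Fard and Manchon \cite{AEM} studied, in the language of post-groups, skew braces whose $\lambda$-maps permute an additive free basis. Lemma \ref{invariant} is a version of their isomorphism between the two groups, and their existence theorem is used in Theorem \ref{absresfin}.

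Sections \ref{prelim} and \ref{construction} contain the whole proof of Theorem A. Section \ref{consequences} treats (1)--(4), and the supplementary Section \ref{absolute} proves Theorem B. No proof relies on a result of \cite{JLPTV}.

\section{Preliminaries}\label{prelim}

A \emph{skew brace} is a set $B$ with two group operations $+$ and $\circ$ such that $a\circ(b+c)=a\circ b-a+a\circ c$. The two groups share the identity $0$, and $\bar a$ denotes the $\circ$-inverse of $a$. The maps $\lambda_a(b)=-a+a\circ b$ define an action of $(B,\circ)$ on $(B,+)$ by automorphisms \cite{GV}. A \emph{left ideal} is a $\lambda$-invariant additive subgroup $L$. It is a sub-skew brace, and
\begin{equation}\label{cosets}
b\circ L=b+\lambda_b(L)=b+L\qquad(b\in B).
\end{equation}
An \emph{ideal} is a left ideal that is normal in both groups.

Put $a*b=\lambda_a(b)-b$. Let $B^{(1)}=B$, and let $B^{(i+1)}$ be the additive subgroup generated by all $a*b$ with $a\in B^{(i)}$ and $b\in B$. Each $B^{(i)}$ is an ideal \cite[Proposition~2.1]{CSV}, and a surjective morphism $B\to C$ maps $B^{(i)}$ onto $C^{(i)}$. We write $B\in\RN_n$ if $B^{(n+1)}=\{0\}$; the least such $n$ is the \emph{class} of $B$. For $n\geq1$, we have $B\in\RN_n$ if and only if $B^{(n)}\subseteq\ker\lambda$.

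Throughout, $X$ is a fixed non-empty set. An \emph{$X$-skew brace} is a skew brace $B$ with a map $X\to B$, and the image of $x$ is again written $x$. An \emph{$X$-morphism} is a morphism compatible with these maps. We call $B$ \emph{$X$-generated} if the image of $X$ generates it as a skew brace.

We write $\Fg(T)$ for the free group on $T$, adding a subscript $+$ or $\circ$ to indicate its operation. A group is \emph{free on} a family indexed by $T$ if the induced map from $\Fg(T)$ is an isomorphism. Free products are denoted by $\amalg$. For a subgroup $H$ and a subset $T$ of a group $G$, the notation $G=H\amalg\Fg(T)$ means that the natural map $H\amalg\Fg(T)\to G$ is an isomorphism.

The \emph{coset graph} $\Gamma(G,H,T)$ has the left cosets of $H$ as vertices. For each pair $(g,t)\in G\times T$ it has one edge, going from $gt^{-1}H$ to $gH$. The following criterion is classical \cite[Chapter~I]{Serre}.

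\begin{lem}\label{tree}
$G=H\amalg\Fg(T)$ if and only if $\Gamma(G,H,T)$ is a tree.
\end{lem}
\begin{proof}
The ways of leaving a vertex with chosen representative $g$ are indexed by the pairs $(h,s)$, where $h\in H$ and $s$ is a formal symbol $t^{\pm1}$ with $t\in T$. For $s=t$ we follow the edge $(ght,t)$, and for $s=t^{-1}$ we follow the edge $(gh,t)$ backwards. In both cases we reach $ghsH$, and we choose $ghs$ as its representative. The next step retraces this one exactly when it is $(1,s^{-1})$.

Hence the paths without backtracking from $H$ to $gH$ correspond bijectively to the expressions $g=h_1s_1\cdots h_ms_mh_{m+1}$ with no segment $s\,1\,s^{-1}$. These are the normal forms of the preimages of $g$ in $H\amalg\Fg(T)$. The graph is a tree if and only if there is exactly one such path for every $g$.
\end{proof}

\section{Free right nilpotent skew braces of class \texorpdfstring{$n$}{n}}\label{construction}

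The proof of Theorem A has three steps, one in each subsection.
\begin{itemize}
\item[(3.1)] We construct $B_n$ and prove its universal property.
\item[(3.2)] We show that if $A_{n-1}$ is a basis of $(B_{n-1},\circ)$, then $A_n$ is a basis of $(B_n,+)$.
\item[(3.3)] We pass from $(B_n,+)$ to $(B_n,\circ)$, which closes the induction.
\end{itemize}

\subsection{The extension \texorpdfstring{$E(B)$}{E(B)} and the universal property}

Let $B$ be an $X$-generated skew brace, and put $E(B)=\Fg_+(B\times X)$. The group $(B,\circ)$ acts on $E(B)$ by automorphisms through $a\cdot(b,x)=(a\circ b,x)$. Let $p\colon E(B)\to(B,+)$ be the homomorphism with $p(b,x)=\lambda_b(x)$. Identify $x$ with $(0,x)$, and define
\begin{equation}\label{product}
u\circ v=u+p(u)\cdot v\qquad(u,v\in E(B)).
\end{equation}

\begin{lem}\label{extension}
$E(B)$ is an $X$-generated skew brace with $\lambda_u(v)=p(u)\cdot v$, and $p$ is a surjective $X$-morphism.
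\end{lem}
\begin{proof}
We have $p(a\cdot v)=\lambda_a(p(v))$, as one checks on the basis. Hence $p(u\circ v)=p(u)\circ p(v)$, and so
\[
(u\circ v)\circ w=u+p(u)\cdot v+(p(u)\circ p(v))\cdot w=u\circ(v\circ w).
\]
The element $0$ is an identity, and $u$ has the right inverse $\overline{p(u)}\cdot(-u)$. Thus $\circ$ is a group operation. Skew distributivity holds because $v\mapsto p(u)\cdot v$ is additive.

Let $S$ be the sub-skew brace generated by $X$. Since $p$ is an $X$-morphism, $p(S)=B$. The elements $\lambda_s(x)=(p(s),x)$ with $s\in S$ therefore exhaust $B\times X$, and $S=E(B)$.
\end{proof}

Set $B_0=\{0\}$ and $B_n=E(B_{n-1})$ for $n\geq1$.

\begin{pro}\label{universal}
For every $n\geq0$, the skew brace $B_n$ is free on $X$ in $\RN_n$.
\end{pro}
\begin{proof}
We use induction, the case $n=0$ being trivial. Since $B_{n-1}^{(n)}=\{0\}$, we have $B_n^{(n)}\subseteq\ker p\subseteq\ker\lambda$. So $B_n\in\RN_n$.

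Let $C\in\RN_n$ be an $X$-skew brace, and let $q\colon C\to C/C^{(n)}$ be the quotient map. The quotient lies in $\RN_{n-1}$, so there is an $X$-morphism $\alpha\colon B_{n-1}\to C/C^{(n)}$. As $C^{(n)}\subseteq\ker\lambda$, the rule
\[
b\cdot c=\lambda_{d}(c),\qquad\text{for any $d\in C$ with $q(d)=\alpha(b)$,}
\]
defines an action of $(B_{n-1},\circ)$ on $(C,+)$. Let $\psi\colon(B_n,+)\to(C,+)$ be the homomorphism with $\psi(b,x)=b\cdot x$. Checking on the basis, we get $\psi(b\cdot v)=b\cdot\psi(v)$ and $q\psi=\alpha p$. The second identity allows the choice $d=\psi(u)$ when $b=p(u)$. Therefore
\[
\psi(u\circ v)=\psi(u)+p(u)\cdot\psi(v)=\psi(u)+\lambda_{\psi(u)}(\psi(v))=\psi(u)\circ\psi(v).
\]
Thus $\psi$ is an $X$-morphism. It is unique because $B_n$ is $X$-generated.
\end{proof}

\subsection{The sets \texorpdfstring{$A_n$}{An} and the additive group}

We recall the alphabet of \cite{JLPTV}. Let $A_0=\emptyset$ and $A_1=X^{(1)}=X$, and write $G_i=\Fg_\circ(A_i)$, with identity $e$. For $i\geq1$, let $W_i$ be the set of reduced words in $G_i$ whose last letter lies in $X^{(i)}\cup\overline{X^{(i)}}$. Introduce new letters by
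\[
X^{(i+1)}=\{x_{f,t}\mid f\in W_i,\ t\in A_i\},\qquad A_{i+1}=A_i\sqcup X^{(i+1)}.
\]
A letter $a\in X^{(i)}$ and its inverse have \emph{level} $k(a)=k(\bar a)=i$. For $f\in W_i$, let $f'$ be $f$ with its last letter deleted.

Each letter has a \emph{value} in every $X$-skew brace $B$, defined recursively by
\begin{equation}\label{value}
x_{f,t}=\lambda_f(t)-\lambda_{f'}(t),
\end{equation}
where words are evaluated in $(B,\circ)$. We use the same symbol for a letter or word and for its value. Every $X$-morphism preserves values.

\begin{lem}\label{formulas}
In every $X$-skew brace $B$, the letters of level $i$ have values in $B^{(i)}$. If $b$ is a letter and $a$ is a letter or the inverse of one, then
\begin{equation}\label{action}
\lambda_a(b)=\begin{cases}
x_{a,b}+b&\text{if }k(a)\geq k(b),\\
x_{a\circ f,t}&\text{if }k(a)<k(b),\ b=x_{f,t}\text{ and }f\neq\bar a,\\
-x_{a,t}&\text{if }k(a)<k(b)\text{ and }b=x_{\bar a,t}.
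\end{cases}
\end{equation}
\end{lem}
\begin{proof}
If $f\in W_i$ has last letter $c$, then $k(c)=i$ and $x_{f,t}=\lambda_{f'}(c*t)$. The first assertion follows by induction on $i$.

The first line of \eqref{action} is \eqref{value} for $f=a$. In the second line, the last letter of $f$ is not cancelled in $a\circ f$. So $a\circ f\in W_{k(b)-1}$ and $(a\circ f)'=a\circ f'$, and it suffices to apply $\lambda_a$ to \eqref{value}. The third line reads $\lambda_a(\lambda_{\bar a}(t)-t)=t-\lambda_a(t)$.
\end{proof}

\begin{lem}\label{additive}
Let $n\geq1$. If $(B_{n-1},\circ)$ is free on $A_{n-1}$, then $(B_n,+)$ is free on $A_n$.
\end{lem}
\begin{proof}
Identify $(B_{n-1},\circ)$ with $G_{n-1}$. Since $p$ preserves values, $\lambda_f(g,x)=(f\circ g,x)$ in $B_n$ for all $f,g\in G_{n-1}$. For $1\leq i\leq n$, put $M_i=\Fg_+(G_{i-1}\times X)$, so that $M_n=(B_n,+)$. We show that $M_i$ is free on $A_i$. This is clear for $i=1$; assume it for some $i<n$.

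Cutting a reduced word $g\in G_i$ after its last letter of level $i$ shows that the coset $g\circ G_{i-1}$ has a unique representative in $W_i\cup\{e\}$, and that this representative is no longer than $g$. Hence $M_{i+1}$ is the free product of the groups
\[
\lambda_f(M_i)=\Fg_+\bigl((f\circ G_{i-1})\times X\bigr),\qquad f\in W_i\cup\{e\}.
\]
Let $P_m$ be the free product of those factors for which $f$ has length at most $m$. Then $P_0=M_i$. For $m\geq1$, the group $P_m$ is obtained from $P_{m-1}$ by freely adjoining the elements $\lambda_f(t)$, where $f\in W_i$ has length $m$ and $t\in A_i$.

For these $f$ and $t$ we have $\lambda_{f'}(t)\in\lambda_{f'}(M_i)\subseteq P_{m-1}$. So the two substitutions $\lambda_f(t)\mapsto\lambda_f(t)\pm\lambda_{f'}(t)$ define mutually inverse automorphisms of $P_m$ fixing $P_{m-1}$. We may therefore adjoin the elements $x_{f,t}$ instead. Taking the union over $m$, we see that $M_{i+1}$ is free on $A_i\sqcup X^{(i+1)}=A_{i+1}$.
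\end{proof}

\subsection{The multiplicative group}

The next lemma carries free product decompositions from one group of a skew brace to the other.

\begin{lem}\label{transfer}
Let $L$ be a left ideal of a skew brace $B$, and let $T\subseteq B$ satisfy $\lambda_b(t)\in L+t$ for all $b\in B$ and $t\in T$. Then
\[
(B,+)=(L,+)\amalg\Fg_+(T)\quad\Longleftrightarrow\quad(B,\circ)=(L,\circ)\amalg\Fg_\circ(T).
\]
\end{lem}
\begin{proof}
By Lemma \ref{tree}, it suffices to show that the two coset graphs coincide. By \eqref{cosets} they have the same vertices, and the edge $(g,t)$ has the same terminal vertex in both. Its initial vertices also agree: with $b=g\circ\bar t$ we have $g=b+\lambda_b(t)$, so
\[
g-t+L=b+(\lambda_b(t)-t)+L=b+L=g\circ\bar t\circ L.\qedhere
\]
\end{proof}

\begin{thm}\label{main}
Let $n\geq1$. The skew brace $B_n$ is free on $X$ in $\RN_n$ and has class exactly $n$. Both $(B_n,+)$ and $(B_n,\circ)$ are free on $A_n$. For $a\in A_n\cup\overline{A_n}$, the map $\lambda_a$ is given on $A_n$ by \eqref{action} if $k(a)<n$, and is the identity if $k(a)=n$.
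\end{thm}
\begin{proof}
For $1\leq j\leq n+1$, let $L_{n,j}$ be the additive subgroup of $B_n$ generated by $A_n\setminus A_{j-1}$. We prove by induction on $n\geq0$ that $L_{n,1}=B_n$ and that each $L_{n,j}$ is a left ideal whose two groups are both free on $A_n\setminus A_{j-1}$. The case $n=0$ is trivial.

Let $n\geq1$. By Lemma \ref{additive}, $(B_n,+)$ is free on $A_n$, which gives the additive assertions. The morphism $p$ preserves values, and it kills $X^{(n)}$ by Lemma \ref{formulas}. Hence $p(L_{n,j})=L_{n-1,j}$ for $j\leq n$. By induction, the latter is generated multiplicatively by $A_{n-1}\setminus A_{j-1}$. Since $\lambda_u$ depends only on $p(u)$, we obtain:
\begin{itemize}
\item[($\dagger$)] if $u\in L_{n,j}$, then $\lambda_u$ is a product of maps $\lambda_a$, where each $a$ is a letter or the inverse of one and $j\leq k(a)<n$.
\end{itemize}
The formulas \eqref{action} never lower the level of $b$. So ($\dagger$) for $j=1$ shows that all the subgroups $L_{n,j}$ are left ideals.

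Now fix $j\leq n$ and $t\in X^{(j)}$. Each $\lambda_a$ in ($\dagger$) sends $t$ to $x_{a,t}+t$, where $x_{a,t}\in L_{n,j+1}$, and so it preserves the coset $L_{n,j+1}+t$. Thus $\lambda_u(t)\in L_{n,j+1}+t$ for all $u\in L_{n,j}$. Lemma \ref{transfer}, applied to the skew brace $L_{n,j}$, gives
\[
(L_{n,j},\circ)=(L_{n,j+1},\circ)\amalg\Fg_\circ(X^{(j)}).
\]
As $L_{n,n+1}=\{0\}$, these decompositions complete the induction.

The universal property is Proposition \ref{universal}. Lemma \ref{formulas} gives \eqref{action} and the inclusions $X^{(n)}\subseteq B_n^{(n)}\subseteq\ker\lambda$. Finally, $X^{(n)}$ is a non-empty part of a basis, so $B_n^{(n)}\neq\{0\}$.
\end{proof}

\begin{rem}
The skew brace of \cite[Section~4]{JLPTV} is defined by the $1$-cocycle $\pi\colon\Fg_\circ(A_n)\to\Fg_+(A_n)$ that fixes every letter, with respect to the action described in Theorem \ref{main}. By that theorem, the action exists and the identity map of $B_n$ is such a cocycle. A cocycle is determined by its values on generators, so $\pi$ is this map. Hence $\pi$ is bijective, and the skew brace it defines is $B_n$.
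\end{rem}

\section{Structural consequences}\label{consequences}

In this section $n\geq1$. Note first that both groups of $B_n$ have infinite rank when $n\geq2$, because $W_1$ is infinite.

\begin{lem}\label{invariant}
If the additive group of a skew brace $B$ is free on a $\lambda$-invariant subset $Y$, then so is its multiplicative group.
\end{lem}
\begin{proof}
We have $b\circ Y=b+Y$ for all $b\in B$. So the two groups have the same Cayley graph with respect to $Y$, up to the labels of the edges. Apply Lemma \ref{tree} with $H$ trivial.
\end{proof}

\begin{cor}\label{bases}
\leavevmode
\begin{itemize}
\item[\textnormal{(1)}] $B_n/B_n^{(n)}\cong B_{n-1}$, and $B_n^{(n)}$ is a trivial skew brace whose group is free on the elements $w+b-w$ with $w\in\Fg_+(A_{n-1})$ and $b\in X^{(n)}$.
\item[\textnormal{(2)}] Both groups of $B_n$ are free on the elements $\lambda_f(x)$ with $f\in\Fg_\circ(A_{n-1})$ and $x\in X$.
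\end{itemize}
\end{cor}
\begin{proof}
Additively, $p$ is the retraction $\Fg_+(A_n)\to\Fg_+(A_{n-1})$ that kills $X^{(n)}$. The elements in (1) form the Schreier basis of its kernel for the transversal $\Fg_+(A_{n-1})$. They lie in the ideal $B_n^{(n)}\subseteq\ker p$. Hence $B_n^{(n)}=\ker p\subseteq\ker\lambda$, which proves (1). For (2), note that $\lambda_f(x)=(f,x)$ and apply Lemma \ref{invariant}.
\end{proof}

\begin{rem}\label{word}
An element of $B_n$ is a unique reduced word in letters $(b,x)$, where $b$ is in turn such a word for $B_{n-1}$. Formula \eqref{product} and the identity $\bar u=\overline{p(u)}\cdot(-u)$ compute the operations of $B_n$ from those of $B_{n-1}$. This solves the Word Problem for $B_n$.
\end{rem}

\subsection{Residual finiteness}

The proofs in this subsection follow the strategy of \cite[Section~5]{JLPTV}. The quotients they need are now supplied directly by the extension $E$.

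\begin{lem}\label{finitelambda}
A skew brace $C$ with a free additive group and only finitely many distinct maps $\lambda_c$ is residually finite.
\end{lem}
\begin{proof}
Let $K=\ker\lambda$. As $m\circ c=m+c$ for $m\in K$ and $c\in C$, the set $K$ is an additive subgroup of finite index. Let $0\neq w\in C$. Free groups are residually finite, so $(C,+)$ has a normal subgroup of finite index that lies in $K$ and misses $w$. The intersection $N$ of its finitely many $\lambda$-images has the same properties and is $\lambda$-invariant. For $m\in N$ and $c\in C$ we have $c\circ m\circ\bar c=c+\lambda_c(m)-c\in N$. So $N$ is an ideal, and $w$ survives in the finite skew brace $C/N$.
\end{proof}

\begin{thm}\label{resfin}
$B_n$ is residually finite. If $X$ is finite, then $B_n$ is Hopfian.
\end{thm}
\begin{proof}
Let $0\neq w\in B_n$. By induction, starting from $B_0$, there is a finite quotient $\alpha\colon B_{n-1}\to Q$ that is injective on the set of first coordinates of the letters of $w$. Define an additive homomorphism $\beta\colon B_n\to E(Q)$ by $\beta(b,x)=(\alpha(b),x)$. It satisfies $p\beta=\alpha p$ and $\beta(b\cdot v)=\alpha(b)\cdot\beta(v)$, so it is a morphism of skew braces. It keeps the letters of $w$ distinct, so $\beta(w)\neq0$. By Lemma \ref{finitelambda}, $E(Q)$ is residually finite, and the first assertion follows.

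For the second we use Mal'cev's argument. Let $\sigma$ be a surjective endomorphism of $B_n$, and let $Q$ be a finite skew brace. Composition with $\sigma$ is an injective self-map of the finite set $\Hom(B_n,Q)$, hence a surjective one. So every morphism to a finite skew brace kills $\ker\sigma$, and $\ker\sigma=\{0\}$.
\end{proof}

\begin{pro}\label{cohopf}
$B_n$ is not co-Hopfian.
\end{pro}
\begin{proof}
Let $\sigma_n$ be the endomorphism of $B_n$ with $\sigma_n(x)=2x$ for $x\in X$. Then $p\sigma_n=\sigma_{n-1}p$. Applying $\sigma_n$ to $(p(u),x)=\lambda_u(x)$ gives $\sigma_n(b,x)=2(\sigma_{n-1}(b),x)$ for all $b\in B_{n-1}$. By induction $\sigma_{n-1}$ is injective, so $\sigma_n$ doubles the length of every reduced word. Thus $\sigma_n$ is injective but not surjective.
\end{proof}

\subsection{One generator and class \texorpdfstring{$2$}{2}}\label{onegen}

Let $X=\{x\}$. Then $B_1$ is the trivial skew brace $\Z$, and $(B_2,+)$ is free on the elements $x_i=(i,x)$, $i\in\Z$. The map $p$ sends every $x_i$ to $1$. If $\theta$ is the automorphism $x_i\mapsto x_{i+1}$, then \eqref{product} reads $u\circ v=u+\theta^{p(u)}(v)$. So $B_2$ corresponds to the regular subgroup $\{(u,\theta^{p(u)})\mid u\in B_2\}$ of the holomorph of $(B_2,+)$.

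\section{Absolutely free skew braces}\label{absolute}

Let $F$ be the free object on $X$ in the variety of all skew braces, and put $Y=\{\lambda_b(x)\mid b\in F,\ x\in X\}$.

\begin{thm}\label{absfree}
The map $p\colon E(F)\to F$ is an isomorphism, and both groups of $F$ are free on $Y$.
\end{thm}
\begin{proof}
There is an $X$-morphism $s\colon F\to E(F)$, and $ps=\id$ by freeness. By Lemma \ref{extension}, $s$ is surjective. So $p$ is an isomorphism, and it carries the additive basis $F\times X$ onto $Y$. Now apply Lemma \ref{invariant}.
\end{proof}

For residual finiteness we need the following result, stated here in the language of skew braces.

\begin{thm}[see {\cite[Section~5.4]{AEM}}]\label{magma}
Let $(\mu_z)_{z\in Z}$ be permutations of a set $Z$ such that $z\mapsto\mu_z^{-1}(z)$ is also a permutation of $Z$. Then $\Fg_+(Z)$ is the additive group of a skew brace in which $\lambda_z|_Z=\mu_z$ for all $z\in Z$.
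\end{thm}

We apply it after completing a finite partial table, a method that goes back to Evans \cite{Evans}.

\begin{thm}\label{absresfin}
$F$ is residually finite.
\end{thm}
\begin{proof}
In any skew brace, $\delta(y)=-\bar y=\lambda_y^{-1}(y)$ defines a permutation, and morphisms commute with $\delta$. Call a subset $Z$ \emph{closed} if $\delta(Z)=Z$ and $\lambda_z(Z)=Z$ for all $z\in Z$. In that case $\overline Z=-Z$, and $g\circ(Z\cup\overline Z)=g+(Z\cup-Z)$ for all $g\in\langle Z\rangle_\circ$. By induction on word length, $\langle Z\rangle_\circ=\langle Z\rangle_+$, so this set is a sub-skew brace.

The set $Y$ is closed, since $y$ and $\delta(y)$ always lie in the same $\lambda$-orbit. The elements obtainable from $X$ by finitely many operations $\lambda_y(z)$, $\lambda_y^{-1}(z)$ and $\delta^{-1}(z)$ form a closed subset of $Y$. By the previous paragraph this subset generates $(F,+)$, so it is the whole basis $Y$.

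Let $0\neq w\in F$. Write $w$ as a reduced additive word in $Y$, and fix a derivation of each of its letters from $X$ by the three operations. Let $S\subseteq Y$ be the finite set of all elements occurring in these derivations, and put $Z=S\cup\delta(S)$. Extend $\delta|_S$ to a permutation $d$ of $Z$. For $y\in S$, choose a permutation $\mu_y$ of $Z$ that agrees with $\lambda_y$ on $Z\cap\lambda_y^{-1}(Z)$; then $\mu_y(d(y))=y$. For $y\in Z\setminus S$, choose any permutation $\mu_y$ of $Z$ with $\mu_y(d(y))=y$.

Theorem \ref{magma} gives a skew brace $C$ on $\Fg_+(Z)$, in which $\delta$ restricts to $d$ on $Z$. The set $Z$ is closed in $C$, so it generates $(C,\circ)$. Hence all the $\lambda$-maps of $C$ permute the finite basis $Z$, and $C$ is residually finite by Lemma \ref{finitelambda}.

Let $\psi\colon F\to C$ be a morphism with $\psi(x)=x$ for $x\in X\cap S$. Each step of the chosen derivations has the same result in $C$ as in $F$, so $\psi(y)=y$ for all $y\in S$. Thus $\psi(w)$ is a non-empty reduced word in $Z$, and it survives in a finite quotient of $C$.
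\end{proof}

\end{document}
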